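\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Burchnall-Chaundy polynomials without determinants]
{Burchnall-Chaundy polynomials and their Laurent property without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veselov and Willox showed that the equation
$$Q_{n+1}(z+1)Q_{n-1}(z)-Q_{n+1}(z)Q_{n-1}(z+1)=Q_n(z)Q_n(z+1)$$
with $Q_{-1}=Q_0=1$ is solved by polynomials, and that the coefficients of
$\prod_{j\le n}(2j-1)!!\;Q_n(z)$ are integer Laurent polynomials in the values $Q_j(0)$.
We give a short proof which uses only a three-term recurrence, Euler's identity
for homogeneous functions and unique factorisation.
It covers the usual Burchnall-Chaundy polynomials at the same time.
\end{abstract}

\maketitle

\section{Introduction}

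Burchnall and Chaundy \cite{BCh} found that the chain of differential equations
\begin{equation}
\label{BCh}
P_{n+1}'(z)P_{n-1}(z)-P_{n+1}(z)P_{n-1}'(z)=P_n(z)^2,\qquad P_{-1}=P_0=1,
\end{equation}
can be integrated in polynomials for all $n$. The same polynomials give the rational
solutions of the KdV equation, as Adler and Moser \cite{AM} showed.

Veselov and Willox \cite{VW} connected this fact with the Laurent phenomenon of Fomin and
Zelevinsky \cite{FZ} by means of the {\it difference Burchnall-Chaundy equation}
\begin{equation}
\label{dBCh}
Q_{n+1}(z+1)Q_{n-1}(z)-Q_{n+1}(z)Q_{n-1}(z+1)=Q_n(z)Q_n(z+1),
\end{equation}
where $Q_{-1}=Q_0=1$. Their main theorem says that the Cauchy problem $Q_n(0)=q_n$
has a polynomial solution, and that
\begin{equation}
\label{main}
A_nQ_n(z)\in\mathbb Z[z;q_1^{\pm1},\dots,q_{n-2}^{\pm1},q_{n-1},q_n],
\qquad A_n=\prod_{j=1}^n(2j-1)!!.
\end{equation}
For example,
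$$Q_1=z+q_1,\qquad 3Q_2=z^3+3q_1z^2+(3q_1^2-1)z+3q_2.$$
From this they deduce the same property for $P_n$ by a continuum limit.

The proof in \cite{VW} follows the method of \cite{AM}. One writes $Q_n$ as a Casorati
determinant depending on parameters $t_1,t_2,\dots$, verifies (\ref{dBCh}) by a Jacobi identity,
eliminates the even parameters and solves for the odd ones in terms of the $q_j$.
Later treatments \cite{dC,ZZ} of these polynomials also rest on Wronskians or Casoratians.
The factor $A_n$ needs one more argument, which is not spelled out in \cite{VW}: already for
$n=2$ the terms of the determinant have denominators $2$ and $6$, whereas $A_2=3$.
It can be supplied by the theorem that a Schur function times its hook product is an integer
polynomial in the power sums (see \cite[I.7, Ex.~17(a)]{Mac}, and \cite{BHSS} for its application to Wronskians).

In this note we prove (\ref{main}) with none of these tools, by going in the opposite direction.
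We start from the Cauchy data and define new coordinates $t_1,t_3,t_5,\dots$, which are
Laurent polynomials in the $q_j$ by construction (Section 2). Then $q_n$ is a rational function of
the $t_k$. Multiplying two leading coefficients shows that these functions satisfy
a version of (\ref{dBCh}) with an indeterminate step $y$ (Section 3). The main point is that, because $y$
is an indeterminate, this equation itself forces $A_nq_n$ to be an integer polynomial in the $t_k$
(Section 4). Both $Q_n$ and $P_n$ are obtained by translating its arguments.
These three sections are self-contained. Section 5, which is not needed for the proof, recovers
the determinantal formula and the Dodgson equation of \cite{VW}.

Several ingredients have a history. The recurrence of Section 2 is the classical one for the
convergents of a Stieltjes-type continued fraction. It solves the problem of finding $n$ numbers from their first
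$n$ odd power sums, which goes back to Laguerre \cite{Lag}. D.V.~and G.V.~Chudnovsky \cite{CC} treated that problem by
Pad\'e approximation and related it to KdV; see also \cite{BEL}. The shift of Section 3 is due to
Miwa \cite{Miwa}, and the equation with an arbitrary step was proved for Casoratians by
Zhang and Zhang \cite[Theorem 5.6]{ZZ}. Thus the statements below are known, and our contribution
is the proof, in particular the argument of Section 4.

\section{Cauchy data and KdV parameters}

Let $q_1,q_2,\dots$ be independent variables, $q_{-1}=q_0=1$ and $K=\mathbb Q(q_1,q_2,\dots)$. For $n\ge0$ put
$$r_n=\frac{q_n}{q_{n-1}},\qquad s_n=r_nr_{n+1}=\frac{q_{n+1}}{q_{n-1}}.$$
The index $k$ always runs over the positive odd integers.

For power series $f,g$ in $u$ with constant term $1$, let $L(f)$ be the odd part of $\log f(u)$ and
$[g,f]$ the odd part of $g(u)f(-u)$:
$$L(f)=\frac12\log\frac{f(u)}{f(-u)},\qquad [g,f]=\frac{g(u)f(-u)-g(-u)f(u)}{2}.$$
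Then $L(fg)=L(f)+L(g)$ and
\begin{equation}
\label{low}
L(g)-L(f)=\frac12\log\Big(1+\frac{2[g,f]}{g(-u)f(u)}\Big)=[g,f]\,\big(1+O(u)\big).
\end{equation}

Define polynomials $f_n\in K[u]$ by
\begin{equation}
\label{rec}
f_0=1,\qquad f_1=1+q_1u,\qquad f_{n+1}=f_n+\frac{r_{n+1}}{r_{n-1}}\,u^2f_{n-1}.
\end{equation}
By induction $f_n$ has constant term $1$ and leading term $r_nu^n$. We have $[f_1,f_0]=s_0u$, and therefore
$$[f_{n+1},f_n]=-\frac{s_n}{s_{n-1}}\,u^2\,[f_n,f_{n-1}]=(-1)^ns_nu^{2n+1}.$$
By (\ref{low}) this is the lowest term of $L(f_{n+1})-L(f_n)$. So the coefficients of $L(f_n)$ stabilise
as $n\to\infty$, and the limit defines elements $t_1,t_3,\ldots\in K$ such that for every $n\ge 0$
\begin{equation}
\label{times}
\sum_k t_k\frac{u^k}{k}=L(f_n)+(-1)^ns_nu^{2n+1}+O(u^{2n+2}).
\end{equation}

\begin{thm}
\label{coord}
The parameters $t_k$ have the form
\begin{equation}
\label{tri}
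t_{2n+1}=(-1)^n(2n+1)\frac{q_{n+1}}{q_{n-1}}+\varphi_n,\qquad
\varphi_n\in\mathbb Z[q_1^{\pm1},\dots,q_{n-1}^{\pm1},q_n].
\end{equation}
They are algebraically independent, and $\mathbb Q(t_1,t_3,\dots,t_{2n-1})=\mathbb Q(q_1,\dots,q_n)$.
With $\partial_k=\partial/\partial t_k$ we have
\begin{equation}
\label{euler}
\sum_k k\,t_k\,\partial_ks_n=(2n+1)s_n.
\end{equation}
\end{thm}

\begin{proof}
By (\ref{times}), $\varphi_n$ is the coefficient of $u^{2n}$ in $f_n'/f_n$. Since $f_n(0)=1$, it is an integer
polynomial in the coefficients of $f_n$, hence in $q_1$ and the ratios
$r_j/r_{j-2}=q_jq_{j-3}/(q_{j-1}q_{j-2})$ with $2\le j\le n$. This proves (\ref{tri}).
Solving (\ref{tri}) successively for $q_1,q_2,\dots$ gives the equality of fields, and independence follows by
counting transcendence degrees.

The scaling $q_j\mapsto\lambda^{j(j+1)/2}q_j$ sends $r_n$ to $\lambda^nr_n$ and $f_n(u)$ to $f_n(\lambda u)$.
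It therefore sends $t_k$ to $\lambda^kt_k$ and $s_n$ to $\lambda^{2n+1}s_n$, and (\ref{euler}) is Euler's identity.
\end{proof}

The first three parameters are
$$t_1=q_1,\qquad t_3=q_1^3-3q_2,\qquad t_5=q_1^5-5q_1^2q_2+\frac{5(q_2^2+q_3)}{q_1}.$$

\section{Miwa shift and the bilinear relation}

From now on we regard the elements of $K$ as rational functions of the $t_k$. Let $y$ be a new variable.
The {\it Miwa shift} $T$ is the automorphism of $K(y)$ given by
$$Tt_k=t_k+y^k,\qquad Ty=y.$$
We write $\tilde g=Tg$, and let $T$ act on series in $u$ coefficientwise.

\begin{thm}
\label{shift}
For all $n\ge0$ we have
\begin{equation}
\label{sr}
\tilde s_n-s_n=y\,r_n\tilde r_n,
\end{equation}
or, after multiplication by $q_{n-1}\tilde q_{n-1}$,
\begin{equation}
\label{bil}
\tilde q_{n+1}q_{n-1}-q_{n+1}\tilde q_{n-1}=y\,q_n\tilde q_n.
\end{equation}
\end{thm}

\begin{proof}
The shift adds $\sum_k y^ku^k/k=L(1+yu)$ to the left-hand side of (\ref{times}).
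Comparing (\ref{times}) with its shift, we find for $g=(1+yu)f_n$ that
$$L(g)-L(\tilde f_n)=(-1)^n(\tilde s_n-s_n)u^{2n+1}+O(u^{2n+2}).$$
By (\ref{low}), the coefficient of $u^{2n+1}$ in $g(u)\tilde f_n(-u)$ is then $(-1)^n(\tilde s_n-s_n)$.
But the two factors have leading terms $y\,r_nu^{n+1}$ and $(-1)^n\tilde r_nu^n$, so this coefficient is
$(-1)^ny\,r_n\tilde r_n$.
\end{proof}

For $n=1$ this is the familiar identity $a^3+b^3+c^3=3abc$ for $a+b+c=0$, with $(a,b,c)=(y,\,t_1,\,-t_1-y)$.

\section{Polynomiality and Laurent property}

We now read off the denominator of $q_n$ from Theorem \ref{shift}. We shall use the chain rule in the form
\begin{equation}
\label{chain}
\frac{\partial\tilde g}{\partial y}=T\Big(\sum_k k\,y^{k-1}\partial_kg\Big),\qquad g\in K.
\end{equation}

\begin{thm}
\label{int}
For all $n\geq 1$ we have $A_nq_n\in\mathbb Z[t_1,t_3,\dots,t_{2n-1}]$.
\end{thm}

\begin{proof}
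The rings $S=\mathbb Z[t_1,t_3,\dots]$ and $S[y]$ have unique factorisation, and $T$ is an automorphism of $S[y]$.
Let $\pi$ be a prime element of $S$, and hence of $S[y]$. Denote by $v(g)$ the exponent of $\pi$ in $g\in K(y)$.
Since $q_n$ depends only on $t_1,\dots,t_{2n-1}$, it is enough to show that $v(A_nq_n)\ge0$ for every $\pi$.

{\it Case 1: $\pi$ is a non-constant polynomial.}
Suppose that $\pi$ divides $\tilde g$ for some non-zero $g\in S$. Then $T^{-1}\pi$ divides $g$, so it does not involve $y$.
Setting $y=0$ gives $T^{-1}\pi=\pi$, that is, $\tilde\pi=\pi$. By (\ref{chain}) all $\partial_k\pi$ vanish, a contradiction.
Hence $v(\tilde g)=0$ for all non-zero $g\in S$, and so for all non-zero $g\in K$. Now (\ref{bil}) gives
$$v(q_{n+1})\ge\min\{v(q_{n-1}),\,v(q_n)\},$$
and $v(q_n)\ge0$ follows by induction from $q_{-1}=q_0=1$.

{\it Case 2: $\pi$ is a prime number.}
Then $T$ preserves $v$, and by the quotient rule $\partial/\partial y$ does not decrease it.
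From (\ref{chain}) and (\ref{sr}) we get
$$v\Big(\sum_k k\,y^{k-1}\partial_ks_n\Big)=v\Big(\frac{\partial}{\partial y}\big(y\,r_n\tilde r_n\big)\Big)\ge2v(r_n).$$
The sum on the left is a polynomial in $y$ over $K$, so the same bound holds for each of its coefficients
$k\,\partial_ks_n$. By (\ref{euler}) it then holds for $(2n+1)s_n=(2n+1)r_nr_{n+1}$, which means that
$$v\big((2n+1)r_{n+1}\big)\ge v(r_n).$$
Since $r_0=1$, induction gives $v\big((2j-1)!!\,r_j\big)\ge0$ for all $j\geq 1$. Finally,
$A_nq_n=\prod_{j=1}^n(2j-1)!!\,r_j$.
\end{proof}

Let $\theta_n$ be the polynomial for which $q_n=\theta_n(t_1,t_3,\dots,t_{2n-1})$. Thus $\theta_{-1}=\theta_0=1$ and
$$\theta_1=t_1,\qquad 3\theta_2=t_1^3-t_3,\qquad 45\theta_3=t_1^6-5t_1^3t_3-5t_3^2+9t_1t_5.$$
We arrive at the theorem of Veselov and Willox in both its forms \cite[Corollaries 2 and 3]{VW}.

\begin{corollary}
Equations (\ref{dBCh}) and (\ref{BCh}) have unique solutions in $K[z]$ with $Q_n(0)=P_n(0)=q_n$, namely
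\begin{equation}
\label{sol}
\begin{aligned}
Q_n(z)&=\theta_n(t_1+z,\,t_3+z,\dots,t_{2n-1}+z),\\
P_n(z)&=\theta_n(t_1+z,\,t_3,\dots,t_{2n-1}).
\end{aligned}
\end{equation}
Both $A_nQ_n$ and $A_nP_n$ belong to $\mathbb Z[z;q_1^{\pm1},\dots,q_{n-2}^{\pm1},q_{n-1},q_n]$.
\end{corollary}

\begin{proof}
By Theorem \ref{int}, (\ref{bil}) is a polynomial identity in $y$ and the $t_k$.
Setting $y=1$ and replacing every $t_k$ by $t_k+z$ gives (\ref{dBCh}).
Taking the coefficient of $y$ and replacing $t_1$ by $t_1+z$ gives (\ref{BCh}).
The values at $z=0$ are $q_n$ by definition, and the last claim follows from Theorem \ref{int} and (\ref{tri}).

If two solutions agree up to index $n$, the difference of their next terms divided by $Q_{n-1}$ (or $P_{n-1}$)
is a rational function with period $1$ (or with zero derivative). It is therefore constant, and it vanishes at $z=0$.
\end{proof}

The factor $A_n$ cannot be reduced. Indeed, (\ref{dBCh}) says that $\sigma(z+1)-\sigma(z)=\rho(z)\rho(z+1)$ for
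$\rho=Q_n/Q_{n-1}$ and $\sigma=Q_{n+1}/Q_{n-1}$. If $\rho\sim cz^n$ at infinity, then
$Q_{n+1}/Q_n=\sigma/\rho\sim cz^{n+1}/(2n+1)$. Hence $A_nQ_n$ is monic of degree $n(n+1)/2$, and in the same way so is $A_nP_n$.

Formulae (\ref{sol}) also cover numerical data, including those in which some $q_j$ vanish. By (\ref{tri}), changing $t_{2n+1}$
adds an arbitrary multiple of $Q_{n-1}$ to $Q_{n+1}$, and we have just seen that this is the only freedom.
So every solution of (\ref{dBCh}) in $\mathbb C[z]$ is obtained by giving complex values to the $t_k$, and likewise for (\ref{BCh}).

\section{Casorati determinants and Dodgson equation}

The determinantal formula is now a consequence of (\ref{times}). Take arbitrary even parameters $t_2,t_4,\dots$ and put
$$F(u)=\sum_{j\ge0}x_ju^j=\exp\sum_{j\ge1}(-1)^{j+1}t_j\frac{u^j}{j},\qquad D_n=\det\big(x_{2i-j}\big)_{i,j=1}^n,$$
with $x_j=0$ for $j<0$ and $D_{-1}=D_0=1$.

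\begin{thm}
For all $n$ we have $D_n=\theta_n(t_1,t_3,\dots,t_{2n-1})$.
\end{thm}

\begin{proof}
The left-hand side of (\ref{times}) is $L(F)$, so by (\ref{low}) the odd part of $F(u)f_n(-u)$ begins with $(-1)^ns_nu^{2n+1}$.
Write $f_n(-u)=1+b_1u+\dots+b_nu^n$. In $D_{n+1}$, add $b_j$ times column $j+1$ to the first column for $j=1,\dots,n$.
Its $i$-th entry becomes the coefficient of $u^{2i-1}$ in $F(u)f_n(-u)$, so the column becomes $(0,\dots,0,(-1)^ns_n)$.
The minor of its last entry is $D_{n-1}$, as one sees for $n\geq 1$ by expanding that minor along its first row $(1,0,\dots,0)$.
Hence $D_{n+1}=s_nD_{n-1}$, and $D_n=q_n$ by induction.
\end{proof}

Replacing every $t_j$ by $t_j+z$ gives the Casoratian formula for $Q_n(z)$ of \cite[Theorem 2]{VW}.
In particular, our $t_k$ are the KdV parameters of that paper, and Theorems \ref{coord} and \ref{int} recover \cite[Theorem 3]{VW}.

For completeness we recall the passage to the Dodgson equation, where the argument is that of \cite[Theorem 1]{VW}.
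With $Q_n^\pm=Q_n(z\pm1)$, equation (\ref{dBCh}) at $z$ and at $z-1$ reads
$$Q_{n+1}^\pm Q_{n-1}=Q_{n+1}Q_{n-1}^\pm\pm Q_nQ_n^\pm.$$
For $J_n=Q_n^+Q_{n-1}^-+Q_n^-Q_{n-1}^+$ this gives
$$Q_{n-1}J_{n+1}=Q_{n+1}J_n,\qquad Q_{n-1}\big(Q_{n+1}^+Q_{n-1}^--Q_{n+1}^-Q_{n-1}^+\big)=Q_nJ_n.$$
The first relation and $J_0=2$ imply $J_n=2Q_nQ_{n-1}$. By the second, the polynomials $R_n=2^{-n(n+1)/2}Q_n$ satisfy
$$R_{n+1}(z+1)R_{n-1}(z-1)-R_{n+1}(z-1)R_{n-1}(z+1)=R_n(z)^2.$$

\section{Concluding remarks}

Both cases in the proof of Theorem \ref{int} depend on keeping the step free. The shift with $y=1$ fixes many
polynomials, such as $t_3-t_1$, while the shift with indeterminate $y$ fixes only the constants. This is what excludes poles.
Differentiation in $y$ controls all the derivatives $k\,\partial_ks_n$ at once, and the only division needed to return
to $s_n$ is by its weight $2n+1$. This is the origin of the factor $A_n$.

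The choice of parameters matters for integrality. In terms of the integration constants $\tau_j$ of Adler and Moser,
the polynomial $A_4P_4$ contains the term $-\frac73\tau_3^2$ (see \cite{VW}), so the analogue of Theorem \ref{int} fails for them.

Veselov and Willox ask about other reductions of the Hirota-Miwa equation, such as the one leading to the Boussinesq equation.
Section 4 uses only the bilinear relation and homogeneity, so one may hope that it extends once a
substitute for the recurrence (\ref{rec}) is found. We have not pursued this.

\end{document}
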